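\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remarks}[lemma]{Remarks}
\newtheorem{example}[lemma]{Example}
\renewcommand{\L}{\mathcal L}
\renewcommand{\H}{\mathcal H}
\newcommand{\B}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\sys}{\mathcal S}
\newcommand{\env}{\mathcal E}
\newcommand{\rr}{\mathbb R}
\newcommand{\cc}{\mathbb C}
\newcommand{\ee}{\mathbb E}
\newcommand{\pp}{\mathbb P}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ea}{^{(\alpha)}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rvY}{\Delta y^{\mathrm{tot}}_T}
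\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\spr}{spr}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\Ad}{Ad}

\title{Large deviations for adiabatic repeated interaction systems\\ without irreducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a finite quantum system which interacts successively with $T$ thermal probes whose parameters vary on the time scale $T$. Hanson, Joye, Pautrat and Raqu\'epas proved a large deviation principle for the entropy production of this process when the reduced dynamics is irreducible at all times. We show that if the Hamiltonian is analytic, or only quasianalytic, in the slow time, then a large deviation principle holds with no ergodic assumption at all. It holds for the whole path of the heat transferred to the probes, from any initial state. The rate function is the minimum of finitely many action functionals, one for each sector conserved by the driven dynamics. The regularity assumption is optimal in the Denjoy--Carleman scale: every non-quasianalytic class contains a model with no large deviation principle. When the driving is merely continuous, irreducibility on a dense set of times is sufficient. By contrast, a single reducible time can destroy the central limit theorem.
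\end{abstract}

\section{Introduction}

This paper is concerned with the probability of rare fluctuations in the entropy balance of a slowly driven repeated interaction system. We first recall the objects involved.

In a repeated interaction system (RIS), a small system $\sys$ meets thermal probes $\env_1,\dots,\env_T$ one after the other. Landauer's principle bounds the entropy lost by $\sys$ by the sum of the heats received by the probes, weighted by their inverse temperatures. The difference is the entropy production. If each probe is measured before and after its interaction, the weighted heat and the entropy production become random variables, $\rvY$ and $\varsigma_T$. The RIS is called adiabatic when the parameters of the $k$th probe are the values at $s=k/T$ of fixed functions on $[0,1]$. The state of $\sys$ then evolves under slowly varying channels $\L(s)$.

Hanson, Joye, Pautrat and Raqu\'epas \cite[Theorem 5.6]{HJPR} showed that $\rvY/T$ and $\varsigma_T/T$ satisfy a large deviation principle (LDP). Its rate function is the Legendre transform of
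\begin{equation}\label{eq:Lambda}
\Lambda(\alpha)=\int_0^1\log\spr\L\ea(s)\dd s,
\end{equation}
where $\L\ea(s)$ is a deformation of $\L(s)$. They assume that the parameters are $C^2$, that the initial state is faithful and that $\L(s)$ is irreducible for every $s$. The adiabatic theorem behind their proof also requires the period of $\L(s)$ to be constant. Irreducibility is the essential restriction. It fails as soon as the coupling is switched off at some time, or an observable of $\sys$ is conserved by the instantaneous interaction.

Later work has gone in two directions. For random sequences of probes, LDPs were obtained in the independent and Markovian cases in \cite{BB,BJP}, and for ergodic sequences of irreducible channels in \cite{RS}; see \cite{Pat,HP} for central limit theorems in random environments. Reducible dynamics have been treated when they do not depend on time. Carbone, Girotti and Melchor Hernandez \cite{CGM} prove an LDP for a fixed channel with a faithful invariant state, by decomposing it into irreducible parts. See also \cite{GWSL} for the minimum over symmetry sectors, and \cite{Dau} for classical chains. For slowly varying cooperative linear systems, the analogue of \eqref{eq:Lambda} holds under irreducibility \cite{BLSS} and can fail without it \cite{MSS}. We know of no earlier LDP for reducible adiabatic RIS. The difficulty is that the invariant subspaces of $\L(s)$ move with $s$. Transitions between them may then be rare without being negligible on the exponential scale.

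Our main result, Theorem~\ref{thm:main}, removes the irreducibility assumption altogether when the Hamiltonian is analytic or quasianalytic in $s$. The driven dynamics then conserves finitely many \emph{sectors}. Each has its own function $\Lambda_c$ of the form \eqref{eq:Lambda}, and the rate function is $\min_c\Lambda_c^*$. The sectors are in general not the irreducible components of $\L(s)$, the $\Lambda_c$ need not be differentiable, and the rate function need not be convex. Theorem~\ref{thm:sharp} shows that a Denjoy--Carleman class guarantees the LDP if and only if it is quasianalytic. For continuous parameters, Theorem~\ref{thm:dense} gives the LDP with rate function $\Lambda^*$ as soon as $\L(s)$ is irreducible on a dense set, which may have arbitrarily small measure. That theorem contains the LDP of \cite{HJPR}. Both of our LDPs hold at the level of paths, for any initial state, and with no condition on periods. We do not extend the central limit theorem of \cite{HJPR}: Example~\ref{ex:clt} shows that it is false in this generality.

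We do not use an adiabatic theorem. Since the probes are in faithful states, each $\L\ea(s)$ is comparable to a unital channel. The sectors come from the centres of the multiplicative domains of short products of these channels, viewed as functions of both $s$ and $\eps=1/T$. For the powers of one channel, the stabilization of multiplicative domains and its use in proving strict positivity are due to Rahaman \cite{Ra1,Ra2}. We control the dependence on $(s,\eps)$ by o-minimality \cite{RSW,Mil}. It shows that transitions within a sector cost only a power of $T$. The bound on the entropy of $\sys$ adapts a Lyapunov function of Hendrickx and Tsitsiklis \cite{HT}.

The paper is organized as follows. Section~\ref{sec:frame} describes the model and the assumptions. Section~\ref{sec:prop} reduces the LDP to a local growth estimate. Section~\ref{sec:dense} treats the densely irreducible case and Section~\ref{sec:general} the general case, with examples. The sectors are constructed in Appendix~\ref{app:sectors}. Appendix~\ref{app:products} contains a lemma on products of operators, and Appendix~\ref{app:proofs} the proofs for Section~\ref{sec:prop}.

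\section{General framework}\label{sec:frame}

All Hilbert spaces are finite-dimensional and all projectors are orthogonal. The space $\B(\H)$ of operators carries the trace norm when maps act on it, and $\spr$ denotes the spectral radius. For a projector $p$ we write $\Ad p$ for the map $\eta\mapsto p\eta p$, and say that $\eta$ is supported in $p$ if $\eta=p\eta p$. A positive map is irreducible if it preserves no $p\B(\H)p$ with $p\neq0,\id$. The Legendre transform of $f$ is $f^*(x)=\sup_\alpha(\alpha x-f(\alpha))$. Random variables $Z_T$ satisfy the LDP with a lower semicontinuous rate function $I$ if, for all open $O$ and closed $F$,
\[
\liminf_{T\to\infty}\tfrac1T\log\pp(Z_T\in O)\ge-\inf_OI,\qquad
\limsup_{T\to\infty}\tfrac1T\log\pp(Z_T\in F)\le-\inf_FI .
\]

\subsection{Adiabatic repeated interaction systems}

The system has a Hilbert space $\H_\sys$ of dimension $d$ and a Hamiltonian $h_\sys$. Each probe has a Hilbert space $\H_\env$ of dimension $m$. Throughout, we are given \emph{continuous} functions of $s\in[0,1]$: a probe Hamiltonian $h_\env(s)$, an inverse temperature $\beta(s)>0$, an interaction $v(s)$, and a probe observable $Y(s)$ commuting with $h_\env(s)$. We set
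\[
H(s)=h_\sys+h_\env(s)+v(s),\qquad U(s)=\e^{-\ii\tau H(s)},\qquad
\xi(s)=\frac{\e^{-\beta(s)h_\env(s)}}{\tr\e^{-\beta(s)h_\env(s)}},
\]
with $\tau>0$ fixed. The $k$th probe arrives in the state $\xi(k/T)$ and interacts with $\sys$ through $U(k/T)$. The reduced dynamics is $\L(s)\eta=\tr_\env\big(U(s)(\eta\otimes\xi(s))U(s)^*\big)$.

A \emph{weight} is a sequence $M=(M_n)_{n\ge0}$ such that $1=M_0\le M_1$ and $(M_n/n!)$ is log-convex. We say that $H$ is of class $C^M$ if it has a smooth self-adjoint extension to an open interval containing $[0,1]$, with $\|H^{(n)}\|\le A^{n+1}M_n$ for some $A$ and all $n$. The weight is \emph{quasianalytic} if $\sum_nM_n/M_{n+1}=\infty$. The weight $M_n=n!$ is quasianalytic and gives the real-analytic functions. We will use one or the other of the following assumptions.
\begin{description}
\item[DIrr] The set of $s$ for which $\L(s)$ is irreducible is dense in $[0,1]$.
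\item[QA] The Hamiltonian $H$ is of class $C^M$ for a quasianalytic weight $M$.
\end{description}

\subsection{Full statistics}

The system starts in an arbitrary state $\rho$. The observable $Y(k/T)$ is measured on the $k$th probe before and after the interaction, and $\Delta_k$ is the second outcome minus the first. Thus $|\Delta_k|\le R$, where $R$ is twice the supremum of the operator norm of $Y$. An initial measurement on $\sys$, as in \cite{HJPR}, only replaces $\rho$ by another state.

Let $\rvY=\sum_{k=1}^T\Delta_k$. Let $\gamma_T$ be the random continuous path with $\gamma_T(0)=0$ and slope $\Delta_k$ on $(\frac{k-1}T,\frac kT)$, so that $\gamma_T(1)=\rvY/T$. We view it as an element of $C[0,1]$ with the uniform norm.

Whenever we mention the \emph{entropy production} $\varsigma_T$, it is understood that $Y=\beta h_\env$ and that $\rho$ is faithful. One then also measures $-\log\rho$ on $\sys$ at the beginning, and $-\log\rho^{\mathrm f}_T$ at the end, where $\rho^{\mathrm f}_T=\L(\frac TT)\cdots\L(\frac1T)\rho$. This does not change the law of $(\Delta_k)$. If $\Delta s_{\sys,T}$ is the first outcome minus the second, then
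\begin{equation}\label{eq:balance}
\varsigma_T=\rvY-\Delta s_{\sys,T}.
\end{equation}
By \cite[Lemma 3.2]{HJPR}, this is the log-likelihood ratio of the forward and backward experiments.

\section{Properties of the full statistics}\label{sec:prop}

\subsection{The entropy of the small system}

In \cite{HJPR}, the boundedness of $\Delta s_{\sys,T}$ is deduced from the adiabatic theorem. It holds in fact without any assumption, by the next lemma, which is proved in Appendix~\ref{app:proofs}.

\begin{lemma}\label{lem:floor}
Let $\vartheta=\min_s\big(\min\spec\xi(s)/\max\spec\xi(s)\big)>0$. Then $\rho^{\mathrm f}_T\ge\vartheta^{d-1}(\min\spec\rho)\,\id$ for every $T$.
\end{lemma}

Hence $\varsigma_T-\rvY$ is bounded uniformly in $T$. It follows that $\varsigma_T/T$ satisfies an LDP if and only if $\rvY/T$ does, with the same rate function.

\subsection{Moment generating functions and conserved projectors}

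For $\alpha\in\rr$ define, omitting $s$ on the right-hand sides,
\[
\L\ea(s)\eta=\tr_\env\big(\e^{\alpha Y}U(\eta\otimes\xi\e^{-\alpha Y})U^*\big),\qquad
\Phi(s)\eta=\tfrac1m\tr_\env\big(U(\eta\otimes\id)U^*\big).
\]
These maps are completely positive and continuous in $s$, and $\Phi(s)$ is unital and trace-preserving. Summing over the outcomes, as in \cite[Proposition 3.6]{HJPR}, gives
\begin{equation}\label{eq:mgf}
\ee\exp\Big(\sum_{k=1}^T\alpha_k\Delta_k\Big)=\tr\big(\L^{(\alpha_T)}(\tfrac TT)\cdots\L^{(\alpha_1)}(\tfrac1T)\rho\big).
\end{equation}
We abbreviate $\L\ea_{k,l}=\L\ea(\frac lT)\cdots\L\ea(\frac{k+1}T)$. There is a constant $C_\alpha$ such that, for all $s$ and all $\eta\ge0$,
\begin{gather}
\e^{-R|\alpha|}\tr\eta\le\tr\L\ea(s)\eta\le\e^{R|\alpha|}\tr\eta,\label{eq:trivial}\\
C_\alpha^{-1}\Phi(s)\eta\le\L\ea(s)\eta\le C_\alpha\Phi(s)\eta.\label{eq:compare}
\end{gather}
The first line expresses the bound $R$ on the increments. The second holds because $\tr_\env(B_1U(\eta\otimes B_2)U^*)$ is increasing in each of the positive probe operators $B_1,B_2$.

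For any positive map $\Psi$ on $\B(\H_\sys)$ and any projector $p$, splitting an operator into four positive parts gives
\begin{equation}\label{eq:norm}
d^{-1}\tr\Psi p\le\|\Psi\Ad p\|\le4\tr\Psi p.
\end{equation}

\begin{definition}
We say that $U(s)$ \emph{carries} $X\in\B(\H_\sys)$ to $X'$ if $U(s)(X\otimes\id)U(s)^*=X'\otimes\id$. A \emph{conserved chain} is a sequence of nonzero projectors $p_0,\dots,p_T$ such that $U(k/T)$ carries $p_{k-1}$ to $p_k$ for each $k$.
\end{definition}

If $U(s)$ carries $X$ to $X'$, then $X'=\Phi(s)X$, $X=\Phi(s)^*X'$, and
\begin{equation}\label{eq:module}
\L\ea(s)(X\eta)=X'\,\L\ea(s)(\eta),\qquad\L\ea(s)(\eta X)=\L\ea(s)(\eta)\,X'.
\end{equation}
In particular, let $P\ne0$ be a projector such that $P\otimes\id$ commutes with $U(s)$. By \eqref{eq:norm} and \eqref{eq:module},
\begin{equation}\label{eq:pressure}
\log\spr\big(\L\ea(s)\Ad P\big)=\lim_{l\to\infty}\tfrac1l\log\tr\big(\L\ea(s)^lP/\tr P\big).
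\end{equation}
The trace on the right is the moment generating function of a variable bounded by $lR$. So the left side is convex and $R$-Lipschitz in $\alpha$, and vanishes at $\alpha=0$.

\subsection{A general criterion}

Suppose that a conserved chain is given for each large $T$. For $0\le a<b\le1$, put $k=\lfloor aT\rfloor$, $l=\lfloor bT\rfloor$ and
\[
G^-_\alpha(a,b)=\liminf_{T\to\infty}\tfrac1T\log\inf_\eta\tr\L\ea_{k,l}\eta,\qquad
G^+_\alpha(a,b)=\limsup_{T\to\infty}\tfrac1T\log\sup_\eta\tr\L\ea_{k,l}\eta,
\]
where $\eta$ runs over the states supported in $p_k$. By \eqref{eq:module}, $\L\ea_{k,l}\eta$ is supported in $p_l$. Therefore $G_\alpha^-$ is superadditive and $G_\alpha^+$ is subadditive over adjacent intervals. Moreover $|G^\pm_\alpha(a,b)|\le R|\alpha|(b-a)$ by \eqref{eq:trivial}.

\begin{proposition}\label{prop:criterion}
Let $f(s,\alpha)$ be convex and $R$-Lipschitz in $\alpha$, with $f(s,0)=0$, and continuous in $s$ outside a finite set $\Sigma$. Suppose that for all $\alpha\in\rr$ and $\delta>0$, every $s\notin\Sigma$ has a neighbourhood $V$ in $[0,1]$ such that
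\begin{equation}\label{eq:local}
|G^\pm_\alpha(a,b)-(b-a)f(s,\alpha)|\le\delta(b-a)\qquad\text{for all }[a,b]\subset V.
\end{equation}
Let the initial state, which may depend on $T$, be supported in $p_0$. Then $\gamma_T$ satisfies the LDP with rate function
\begin{equation}\label{eq:action}
I_f(\gamma)=\int_0^1\sup_{\alpha\in\rr}\big(\alpha\gamma'(s)-f(s,\alpha)\big)\dd s
\end{equation}
if $\gamma$ is absolutely continuous with $\gamma(0)=0$, and $I_f(\gamma)=+\infty$ otherwise. This function has compact level sets. Moreover, $\rvY/T$ satisfies the LDP whose rate function is the Legendre transform of $\alpha\mapsto\int_0^1f(s,\alpha)\dd s$.
\end{proposition}

The proof is in Appendix~\ref{app:proofs}. Note that $f$ is not assumed to be differentiable in $\alpha$.

\section{Special case: irreducibility on a dense set of times}\label{sec:dense}

\begin{theorem}\label{thm:dense}
Assume \textup{\textbf{DIrr}} and let $f(s,\alpha)=\log\spr\L\ea(s)$. For every initial state, $\gamma_T$ satisfies the LDP with rate function $I_f$. The variables $\rvY/T$ and $\varsigma_T/T$ satisfy the LDP with rate function $\Lambda^*$, with $\Lambda$ as in \eqref{eq:Lambda}.
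\end{theorem}

\begin{proof}
We apply Proposition~\ref{prop:criterion} to the chain $p_k=\id$. By \eqref{eq:pressure} and the continuity of the spectral radius, only \eqref{eq:local} needs a proof. Fix $s,\alpha,\delta$. Lemma~\ref{lem:cone}, applied to $A=\L\ea(s)$, gives a neighbourhood $\mathcal U$ of $A$ and an open cone $\mathcal C$. Choose $V$ so that $\L\ea(t)\in\mathcal U$ for $t\in V$, and let $[a,b]\subset V$. Part i of the lemma gives $G_\alpha^+(a,b)\le(f(s,\alpha)+\delta)(b-a)$.

For the lower bound, pick $t\in(a,b)$ such that $\L(t)$ is irreducible. By \eqref{eq:compare}, $B=\L\ea(t)$ is irreducible too. By the Perron--Frobenius theorem of \cite{EHK}, there is a positive-definite $X$ with $B^*X=(\spr B)X$. Hence there is $c>0$ such that $\tr B^l\eta\ge c(\spr B)^l$ for all $l$ and all states $\eta$. By part ii of the lemma, some power $B^N$ maps the set of states into $\mathcal C$.

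Let $k=\lfloor tT\rfloor$. As $T\to\infty$ we have $\L\ea_{k,k+N}\to B^N$. The set of states is compact and $\mathcal C$ is open. So, for large $T$, $\L\ea_{k,k+N}$ maps every state to an element of $\mathcal C$, whose trace is at least $\e^{-NR|\alpha|}$. Part i of the lemma, applied to the remaining factors, gives $G^-_\alpha(t,b)\ge(f(s,\alpha)-\delta)(b-t)$. Therefore
\[
G^-_\alpha(a,b)\ge-R|\alpha|(t-a)+(f(s,\alpha)-\delta)(b-t).
\]
By \textbf{DIrr} we may let $t\downarrow a$, which proves \eqref{eq:local}. The statement on $\varsigma_T$ follows from Lemma~\ref{lem:floor}.
\end{proof}

\section{General case: sectors and large deviations}\label{sec:general}

We now make no assumption on the channels $\L(s)$. Let $\cN_n(s,\eps)$ be the set of $X_0\in\B(\H_\sys)$ for which there exist $X_1,\dots,X_n$ such that $U(s+j\eps)$ carries $X_{j-1}$ to $X_j$ for $j=1,\dots,n$. This is a unital $*$-algebra. It consists of the operators which remain localized in $\sys$ during the next $n$ interactions. The following result is our main technical tool and is proved in Appendix~\ref{app:sectors}.

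\begin{proposition}\label{prop:sectors}
Assume \textup{\textbf{QA}}. There exist integers $n,r\ge1$, a permutation $\pi$ of $\{1,\dots,r\}$, a finite set $\Sigma\supset\{0,1\}$, and nonzero projectors $z_1(s,\eps),\dots,z_r(s,\eps)$ with sum $\id$, defined for $s\in[0,1]$ and small $\eps>0$ and continuous in $s$, with the following properties.
\begin{enumerate}[label=\textup{\roman*.}]
\item For $\eps\le s\le1$, $U(s)$ carries $z_i(s-\eps,\eps)$ to $z_{\pi(i)}(s,\eps)$.
\item For $s\notin\Sigma$, $z_i(t,\eps)$ has a limit $z_i(s)$ as $(t,\eps)\to(s,0)$.
\item For each state $\rho$ and each $i$, either $\tr(\rho z_i(0,\eps))=0$ for all small $\eps$, or there is $K$ such that $\tr(\rho z_i(0,\eps))\ge\eps^K$ for all small $\eps$.
\item For each compact interval $J\subset[0,1]\setminus\Sigma$ there is $K$ such that the following holds for all small $\eps$ and all $s\in J$.
\begin{enumerate}[label=\textup{(\alph*)}]
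\item The $z_i(s,\eps)$ are the minimal central projectors of $\cN_n(s,\eps)$, and $U(s+\eps)$ carries this algebra onto $\cN_n(s+\eps,\eps)$.
\item Let $\Psi=\Phi(s+dn\eps)\cdots\Phi(s+\eps)$. If $p$ is a minimal projector of $\cN_n(s,\eps)$ and $\eta$ is a state supported in $p$, then $\Psi\eta\ge\eps^K\Psi p$.
\end{enumerate}
\end{enumerate}
\end{proposition}

\begin{definition}
A \emph{sector} is a cycle $c$ of $\pi$. It is \emph{charged} by $\rho$ if the second alternative in iii holds for some $i\in c$. For $s\notin\Sigma$ we set
\[
P_c(s)=\sum_{i\in c}z_i(s),\qquad f_c(s,\alpha)=\log\spr\big(\L\ea(s)\Ad P_c(s)\big).
\]
We put $f_c=0$ on $\Sigma$, and $\Lambda_c(\alpha)=\int_0^1f_c(s,\alpha)\dd s$.
\end{definition}

By i and ii, $U(s)$ carries $z_i(s)$ to $z_{\pi(i)}(s)$, so $P_c(s)\otimes\id$ commutes with $U(s)$. By ii, $P_c$ is continuous outside $\Sigma$. In view of \eqref{eq:pressure}, $f_c$ has the regularity required in Proposition~\ref{prop:criterion}. The sectors depend on $U$ only, and a faithful state charges all of them.

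\begin{theorem}\label{thm:main}
Assume \textup{\textbf{QA}} and let $\rho$ be any initial state. Then $\gamma_T$ satisfies the LDP with rate function $\min_cI_{f_c}$. The variables $\rvY/T$ and $\varsigma_T/T$ satisfy the LDP with rate function $\min_c\Lambda_c^*$. Both minima are over the sectors charged by $\rho$.
\end{theorem}

\begin{proof}
\emph{Step 1: decomposition of the law.} Put $z_{i,k}=z_{\pi^k(i)}(\frac kT,\frac1T)$. By property i, $(z_{i,k})_k$ is a conserved chain for each $i$. By \eqref{eq:module}, the terms $z_{i,0}\rho z_{j,0}$ with $i\ne j$ do not contribute to \eqref{eq:mgf}. So the law of $(\Delta_k)$ is a mixture, with weights $w_i=\tr(\rho z_{i,0})$, of the laws obtained from the initial states $z_{i,0}\rho z_{i,0}/w_i$.

By property iii, each weight either vanishes for large $T$ or is at least $T^{-K}$. A finite mixture with such weights satisfies the LDP with the minimum of the rate functions of the components present. By Proposition~\ref{prop:criterion} and Lemma~\ref{lem:floor}, it is therefore enough to prove \eqref{eq:local} for the chain $(z_{i,k})_k$ and $f=f_c$, where $c$ is the cycle containing $i$. Fix $s\notin\Sigma$, $\alpha$ and $\delta$, and let $q$ be the length of $c$.

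\emph{Step 2: the frozen dynamics.} For $j\in c$ let $A_j=\L\ea(s)^q\Ad z_j(s)$ and $u_j(l)=\tr\L\ea(s)^lz_j(s)$. We write $\asymp$ for equality up to factors bounded above and below independently of $l$. We have $u_j(l+1)\asymp u_j(l)$ by \eqref{eq:trivial}. We also have $u_j(l+1)\asymp u_{\pi(j)}(l)$, by \eqref{eq:compare} and $\Phi(s)z_j(s)=z_{\pi(j)}(s)$. Hence $u_j(l)\asymp\tr\L\ea(s)^lP_c(s)$ for all $j\in c$. Since $A_j^l=\L\ea(s)^{ql}\Ad z_j(s)$, relations \eqref{eq:norm} and \eqref{eq:pressure} give
\[
\log\spr A_j=qf_c(s,\alpha)\qquad(j\in c).
\]

\emph{Step 3: growth of the conserved projector.} Apply Lemma~\ref{lem:cone} to each $A_j$ to obtain neighbourhoods $\mathcal U_j$. By property ii, $s$ is interior to a compact interval $J\subset[0,1]\setminus\Sigma$ such that, for large $T$,
\[
\L\ea_{h,h+q}\Ad z_{i,h}\in\mathcal U_{\pi^h(i)}\qquad\text{whenever }h/T\in J.
\]
Let $V$ be the interior of $J$. Take $[a,b]\subset V$ and put $k=\lfloor aT\rfloor$, $k'=k+dn$, $l=\lfloor bT\rfloor$.

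Let $h\in\{k,k'\}$. By \eqref{eq:module}, $\L\ea_{h,l}\Ad z_{i,h}$ is the product of the above blocks starting at $h,h+q,h+2q,\dots$, followed by fewer than $q$ further steps. All these blocks lie in the same $\mathcal U_j$. Lemma~\ref{lem:cone}, \eqref{eq:trivial} and \eqref{eq:norm} yield
\begin{equation}\label{eq:growth}
\Big|\tfrac1T\log\tr\L\ea_{h,l}z_{i,h}-(b-a)f_c(s,\alpha)\Big|\le\delta(b-a)+o(1).
\end{equation}
A state $\eta$ supported in $z_{i,k}$ satisfies $\eta\le z_{i,k}$. So \eqref{eq:growth} with $h=k$ gives the required upper bound on $G^+_\alpha(a,b)$.

\emph{Step 4: growth of an arbitrary state.} By iv(a), we can write $z_{i,k}=\sum_\mu p_\mu$, a sum of at most $d$ minimal projectors of $\cN_n(\frac kT,\frac1T)$, and every element of this algebra is carried along up to step $l$. Let $p'_\mu$ be the image of $p_\mu$ at step $k'$. For a state $\eta$ supported in $z_{i,k}$, we use \eqref{eq:module}, and then \eqref{eq:compare} and iv(b), to get
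\begin{equation}\label{eq:glue}
\tr\L\ea_{k,l}\eta=\sum_\mu\tr\L\ea_{k,l}(p_\mu\eta p_\mu)
\ge C_\alpha^{-dn}T^{-K}\sum_\mu\tr(\eta p_\mu)\,\tr\L\ea_{k',l}p'_\mu .
\end{equation}
The functional $\omega(X)=\tr\L\ea_{k',l}X$ satisfies $\omega(X_1X_2)=\omega(X_2X_1)$ on $\cN_n(\frac{k'}T,\frac1T)$, by \eqref{eq:module} and the cyclicity of the trace. The $p'_\mu$ are minimal projectors of this algebra, and their sum is the minimal central projector $z_{i,k'}$. They are therefore related by partial isometries in the algebra, and $\omega$ takes the same value on all of them. That value is at least $\omega(z_{i,k'})/d$. Thus \eqref{eq:glue} gives
\[
\tr\L\ea_{k,l}\eta\ge d^{-1}C_\alpha^{-dn}T^{-K}\tr\L\ea_{k',l}z_{i,k'} .
\]
Now \eqref{eq:growth} with $h=k'$ gives the required lower bound on $G^-_\alpha(a,b)$. Since $G_\alpha^-\le G_\alpha^+$, this proves \eqref{eq:local}.
\end{proof}

\begin{remarks}\hfill
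\begin{itemize}
\item If there is only one sector, then $P_c=\id$ and the rate function of $\rvY/T$ is $\Lambda^*$. This is the case if $\L(s)$ is irreducible for a single $s$, because irreducibility is an open condition. Example~\ref{ex:qnd} shows that it can also happen when no $\L(s)$ is irreducible.
\item Exactly conserved observables can depend on $s$ and $\eps$. Let $u,w$ be self-adjoint unitaries on $\H_\sys$, let $G=G^*$ anticommute with $u$, and let $\Pi$ be a projector on $\H_\env$. Take $U(s)=\e^{\ii sG}\big(u\otimes\Pi+wu\otimes(\id-\Pi)\big)\e^{-\ii sG}$. Then $u_\eps=u\e^{-\ii\eps G}$ is a self-adjoint unitary, so $wu_\eps+u_\eps w$ commutes with $w$ and $u_\eps$. It follows that $U(s)$ carries $X(s-\eps,\eps)$ to $X(s,\eps)=\e^{\ii sG}(wu_\eps+u_\eps w)\e^{-\ii sG}$.
\end{itemize}
\end{remarks}

In the examples we prescribe $\tau H(s)$ directly, which amounts to a choice of $v(s)$. We write $\sigma_x$ for the Pauli matrix exchanging the basis vectors $|0\rangle$ and $|1\rangle$ of $\cc^2$, and $Q=|1\rangle\langle1|$.

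\begin{example}\label{ex:qnd}
Let $\H_\sys=\H_\env=\cc^2$, $Y=\beta h_\env=Q$, and let $\rho$ be faithful. Let $\tau H(s)=\frac\pi2P(s)\otimes\sigma_x$, where $P(s)$ is an analytic family of rank-one projectors. Then
\[
\L\ea(s)=\Ad(\id-P(s))+\mu(\alpha)\Ad P(s),\qquad\mu(\alpha)=\frac{\e^\alpha+\e^{-1-\alpha}}{1+\e^{-1}},
\]
and no $\L(s)$ is irreducible. An operator is carried by $U(s)$ if and only if it commutes with $P(s)$, and it is then carried to itself.

If $P$ is constant, there are two sectors, with $\Lambda_c=0$ and $\Lambda_c=\log\mu$. The rate function of $\varsigma_T/T$ vanishes only at $0$ and at $\mu'(0)=\tanh\frac12$, so it is not convex.

If $P$ is not constant, then $\cN_2(s,\eps)=\cc\,\id$ whenever $P'(s)\neq0$ and $\eps$ is small. There is one sector, and $\Lambda=\max(0,\log\mu)$ is not differentiable. The rate function now vanishes on the whole interval $[0,\tanh\frac12]$, however little $P$ moves.
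\end{example}

We next show that \textbf{QA} cannot be weakened within the Denjoy--Carleman scale. In particular, it cannot be replaced by $C^\infty$ regularity.

\begin{theorem}\label{thm:sharp}
A weight $M$ is quasianalytic if and only if $\varsigma_T/T$ satisfies an LDP for every adiabatic RIS with $H$ of class $C^M$ and every faithful initial state.
\end{theorem}

\begin{proof}
One direction is Theorem~\ref{thm:main}. Suppose that $M$ is not quasianalytic. By the Denjoy--Carleman theorem \cite[Section 1.3]{Hor}, every open interval contains the support of a nonzero nonnegative function of class $C^M$. So there is a nonzero $g$ of class $C^M$, supported in $(0,\frac13)\cup(\frac23,1)$, with $0\le g\le1$ and $g(s)=g(1-s)$. There is also a $\chi$ of class $C^M$ which equals $0$ for $s\le\frac13$ and $1$ for $s\ge\frac12$. With the probes of Example~\ref{ex:qnd}, take $\rho=\id/2$ and
\[
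\tau H(s)=g(s)\,Q\otimes\sigma_x+\tfrac\pi2\big(\chi(s)-\chi(s-\tfrac16)\big)\,\sigma_x\otimes\id .
\]

Let $T=6l$. The sum $\sum_{k=1}^T\big(\chi(\frac kT)-\chi(\frac{k-l}T)\big)$ telescopes to $l$. Hence the middle third of the process acts on $\sys$ as the unitary $(-\ii\sigma_x)^l$, and leaves the probes unchanged. For $\alpha=1$, the product of the maps $\L\ea$ over either outer third fixes $\id-Q$ and multiplies $Q$ by
\[
a_T=\prod_{k=1}^{T/3}\big(\cos^2g(\tfrac kT)+\mu(1)\sin^2g(\tfrac kT)\big).
\]
So $\ee\,\e^{\rvY}$ equals $(1+a_T^2)/2$ for even $l$, and $a_T$ for odd $l$. As $\mu(1)>1$, the Riemann sum $\frac1T\log a_T$ has a positive limit. Therefore $\frac1T\log\ee\,\e^{\rvY}$ does not converge. By Varadhan's lemma \cite[Theorem 4.3.1]{DZ}, the bounded variables $\rvY/T$ satisfy no LDP. By Lemma~\ref{lem:floor}, neither does $\varsigma_T/T$.
\end{proof}

\begin{example}\label{ex:clt}
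This example satisfies both \textbf{QA} and \textbf{DIrr}, but not the central limit theorem of \cite[Theorem 5.10]{HJPR}. Let $\H_\sys=\cc^2$, $\rho=\id/2$, $\H_\env=\cc^2\otimes\cc^2$, $Y=\beta h_\env=Q\otimes\id+2\,\id\otimes Q$, and
\[
U(s)=\exp(-\ii s\,\sigma_x\otimes\id\otimes\sigma_x)\exp(-\ii\tfrac\pi2Q\otimes\sigma_x\otimes\id).
\]
For $|s|<\frac\pi2$, $U(s)$ moves each unit vector by an angle less than $\pi$. So $-1\notin\spec U(s)$, and the principal logarithm provides an analytic $H$. The map $\L(s)$ is irreducible for all $s\in(0,1]$.

The process can be realized with a Markov chain $x_k\in\{0,1\}$, with $x_0$ uniform, which flips at step $k$ with probability $\sin^2(k/T)$. One has $\Delta_k=x_{k-1}\zeta_k+2|x_k-x_{k-1}|\zeta_k'$, where the $\zeta_k,\zeta'_k$ are independent signs, independent of the chain, and $\ee\zeta_k=\tanh\frac12$.

Let $l=\lfloor T^{2/3}\rfloor$. Let $E_0$ be the event $x_0=\dots=x_{2l}=0$. Let $E_1$ be the event that $x_0=\dots=x_l=1$ and exactly one flip occurs in $(l,2l]$. The sums of the flip probabilities over $(0,l]$ and $(l,2l]$ have positive finite limits, so $\pp(E_0)$ and $\pp(E_1)$ are bounded below. On both events $x_{2l}=0$, so $\sum_{k>2l}\Delta_k$ has the same conditional law. But $\sum_{k\le2l}\Delta_k$ vanishes on $E_0$, and exceeds $\frac l2\tanh\frac12$ on $E_1$ with conditional probability tending to one. Hence there are no constants $c_T$ for which $(\rvY-c_T)/T^{2/3}\to0$ in probability. In particular, $(\rvY-c_T)/\sqrt T$ is never tight.
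\end{example}

\appendix

\section{Conserved algebras of slowly varying interactions}\label{app:sectors}

This appendix proves Proposition~\ref{prop:sectors}. We use the following results on o-minimal structures.
\begin{description}
\item[O1] For a quasianalytic weight $M$, the expansion of the real field by the restrictions to compact boxes of functions of class $C^M$ is o-minimal and polynomially bounded \cite{RSW}.
\end{description}
Below, ``definable'' refers to this structure. Thus a definable subset of $\rr$ is a finite union of points and intervals. A positive definable function of $\eps>0$ is at least $\eps^K$ near $0$, for some $K$. Restricted analytic functions are definable, because $M_n\ge n!$. So $U$ is smooth and definable on $[-2\kappa,1+2\kappa]$ for some $\kappa>0$.
\begin{description}
\item[O2] A smooth definable function on a connected open set vanishes identically if its Taylor series vanishes at one point \cite{Mil}. In particular, in one variable it is either zero or has finitely many zeros.
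\item[O3] Bounded definable functions of one variable have one-sided limits. Definable maps are continuous on each cell of a suitable finite cell decomposition. For a nonempty definable set $E$, one has $\dim(\overline E\setminus E)<\dim E$. If a definable map on $E$ has infinitely many infinite fibres, then $\dim E\ge2$. See \cite[Chapters 3 and 4]{vdD}.
\end{description}

\subsection{Regular points}

For $(s,\eps)$ in the box $\Omega_n=(-\kappa,1+\kappa)\times(-\frac\kappa n,\frac\kappa n)$, let $W_n(s,\eps)$ be the product $U(s+n\eps)\cdots U(s+\eps)$ on $\H_\sys\otimes\H_\env^{\otimes n}$, where each factor acts on $\sys$ and on its own probe. Then
\begin{equation}\label{eq:W}
X\in\cN_n(s,\eps)\iff W_n(X\otimes\id)W_n^*\in\B(\H_\sys)\otimes\id .
\end{equation}
The direct implication is clear. For the converse, consider the image of $X\otimes\id$ after $j$ steps. It acts trivially on the last $n-j$ probes. It is also obtained by running the last $n-j$ steps backwards from an element of $\B(\H_\sys)\otimes\id$, so it acts trivially on the first $j$ probes as well.

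By \eqref{eq:W}, $\cN_n(s,\eps)$ is the kernel of a matrix which is smooth and definable on $\Omega_n$. Let $\nu_n\geq1$ be the least dimension of this kernel. Let $D_n(s,\eps)$ be the sum of the squared moduli of the minors of size $d^2-\nu_n$, with $D_n=1$ if that size is zero. Then $\dim\cN_n=\nu_n$ exactly where $D_n\neq0$, and this set is open and dense by O2. Since $\cN_{n+1}\subset\cN_n$, we get $\nu_{n+1}\le\nu_n$.

Fix $n$ so large that $\nu_l=\nu_n$ for all $l\ge n$. Write $\cN=\cN_n$ and $D=D_nD_{n+1}$. Call $(s,\eps)\in\Omega_{n+1}$ \emph{regular} if $D(s,\eps)\ne0$.

\begin{lemma}\label{lem:regular}\hfill
\begin{enumerate}[label=\textup{\roman*.}]
\item If $(s,\eps)$ and $(s+\eps,\eps)$ are regular, then $U(s+\eps)$ carries $\cN(s,\eps)$ $*$-isomorphically onto $\cN(s+\eps,\eps)$.
\item There is a finite set $\Sigma_0$ such that, for every compact $J\subset(-\kappa,1+\kappa)\setminus\Sigma_0$, all points of $J\times\{\eps\}$ are regular for small $\eps>0$. For each small $\eps>0$, only finitely many $(s,\eps)$ are not regular.
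\item Near a regular point, the minimal central projectors of $\cN$ are constant in number and can be labelled continuously.
\end{enumerate}
\end{lemma}

\begin{proof}
i. At a regular point $\cN=\cN_{n+1}$. By definition, $U(s+\eps)$ carries $\cN_{n+1}(s,\eps)$ into $\cN_n(s+\eps,\eps)$. This defines an injective $*$-homomorphism between algebras of the same dimension.

ii. By O2 there is a least $j$ such that $g(s)=\partial_\eps^jD(s,0)$ is not identically zero, and the zero set $\Sigma_0$ of $g$ is finite. We have $D(s,\eps)=\eps^j(g(s)/j!+O(\eps))$ uniformly on $J$, which proves the first claim. In particular $D(\cdot,\eps)\not\equiv0$ for small $\eps>0$, and O2 gives the second.

iii. Near a regular point, $\cN$ has a continuous Hilbert--Schmidt orthonormal basis $(E_a)$. Its centre $\mathcal Z$ is the kernel of $X\mapsto([X,E_a])_a$ on $\cN$, so $\dim\mathcal Z$ is upper semicontinuous. The centre is also the range of $X\mapsto\sum_aE_aXE_a^*$ on $\cN$. Indeed, this map does not depend on the orthonormal basis, and the claim is immediate for normalized matrix units. So $\dim\mathcal Z$ is lower semicontinuous too. It is therefore locally equal to a constant $r$, and $\mathcal Z$ varies continuously.

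Take a self-adjoint central element with $r$ distinct eigenvalues at the given point, and project it orthogonally onto the nearby centres. The result is continuous, self-adjoint and central. It has at least $r$ distinct eigenvalues, hence exactly $r$. Its spectral projectors give the labelling.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:sectors}}

\emph{Construction for fixed $\eps$, and property i.} Fix a compact interval $J_0\subset(0,1)\setminus\Sigma_0$ of positive length. Take $\eps_0<|J_0|$ such that $J_0\times(0,\eps_0)$ is regular. On this rectangle the number $r$ of minimal central projectors is constant. Fix $\eps<\eps_0$, and label these projectors continuously in $s\in J_0$ as $z_i(s,\eps)$. By Lemma~\ref{lem:regular}.i and connectedness, there is a permutation $\pi$ such that property i holds whenever $s-\eps,s\in J_0$.

Extend the $z_i(\cdot,\eps)$ to $[0,1]$ in steps of length $\eps$, using
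\[
z_{\pi(i)}(s,\eps)=\Phi(s)z_i(s-\eps,\eps)\ \text{ to the right},\qquad
z_i(s-\eps,\eps)=\Phi(s)^*z_{\pi(i)}(s,\eps)\ \text{ to the left}.
\]
Both formulas already hold inside $J_0$, so the extensions are continuous. For all but finitely many $s\in[0,1]$, every point of $\big((s+\eps\mathbb Z)\cap[0,1]\big)\times\{\eps\}$ is regular. For such $s$, Lemma~\ref{lem:regular}.i shows inductively that the $z_i(s,\eps)$ are the minimal central projectors of $\cN(s,\eps)$, and that property i holds. By continuity, for \emph{all} $s$ the $z_i(s,\eps)$ are nonzero projectors with sum $\id$ which satisfy property i. By Lemma~\ref{lem:regular}.iii, they are the minimal central projectors at every regular point.

\emph{Definability, and property iii.} List the minimal central projectors in the lexicographic order of the real and imaginary parts of their entries. This gives definable maps $\hat z_1,\dots,\hat z_r$ on the regular set. Apply cell decomposition with $\eps$ as first coordinate, and decrease $\eps_0$. We obtain continuous definable functions $0=b_0(\eps)<\dots<b_L(\eps)=1$ such that each band
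\[
\{(s,\eps):0<\eps<\eps_0,\ b_{j-1}(\eps)<s<b_j(\eps)\}
\]
is regular, by Lemma~\ref{lem:regular}.ii, and the $\hat z_i$ are jointly continuous on it.

For fixed $\eps$, the $z_i(\cdot,\eps)$ are a relabelling of the $\hat z_i(\cdot,\eps)$ on each band. There are finitely many choices of $L$ relabellings and of $\pi$. For each choice, consider the set of $\eps$ for which the relabelled maps extend continuously to $[0,1]$ and satisfy property i. These sets are definable, and they cover $(0,\eps_0)$ by the construction above. So one of them contains all small $\eps$. We retain that choice. Then $\pi$ does not depend on $\eps$, and the $z_i$ are definable and jointly continuous on each band. Property iii follows from O1.

\emph{Property ii.} Suppose that $s$ is none of the limits $b_j(0^+)$. Then $(s-\delta,s+\delta)\times(0,\delta)$ lies in one band for small $\delta$. The set of cluster values of $z_i$ at $(s,0)$ is thus a decreasing intersection of nonempty compact connected sets, and it is nonempty and connected.

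Let $E$ be the graph of $z_i$, which has dimension $2$. Each cluster value $z$ gives a point $(s,0,z)$ of $\overline E\setminus E$, and this set has dimension at most $1$. By O3, the cluster set is finite, hence a single point, for all but finitely many $s$. We let $\Sigma$ consist of these exceptions for all $i$, of the $b_j(0^+)$, and of $\Sigma_0\cap[0,1]$.

\emph{Property iv.} A slightly larger compact interval than $J$ still avoids $\Sigma$. So for small $\eps$ the points $(s+j\eps,\eps)$ with $s\in J$ and $0\le j\le dn$ are regular. This gives (a).

For (b), let $\Psi_j=\Phi(s+jn\eps)\cdots\Phi(s+\eps)$ for $0\le j\le d$. Then $p_j=\Psi_jp$ is a minimal projector of $\cN(s+jn\eps,\eps)$. Let $\psi$ be a unit vector in the range of $p$, and let $e_j\le p_j$ be the support projector of $\Psi_j|\psi\rangle\langle\psi|$. Put $W=W_n(s+jn\eps,\eps)$. The partial trace of $W(e_j\otimes\id)W^*$ over the probes has support $e_{j+1}$, and hence
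\[
W(e_j\otimes\id)W^*\le e_{j+1}\otimes\id .
\]
Thus the rank of $e_j$ is nondecreasing in $j$. If $e_j$ and $e_{j+1}$ have the same rank, the inequality is an equality. In that case $e_j\in\cN(s+jn\eps,\eps)$ by \eqref{eq:W}, and $e_j=p_j$ by minimality. The rank therefore increases strictly until it reaches that of $p$, and so $e_d=p_d$.

Let $\theta(\eps)$ be the infimum of $\langle\varphi,\Psi_d(|\psi\rangle\langle\psi|)\varphi\rangle$ over $s\in J$, minimal projectors $p$ of $\cN(s,\eps)$, and unit vectors $\psi,\varphi$ in the ranges of $p$ and $\Psi_dp$. We have just shown that each of these numbers is positive. The set of such $(s,p,\psi,\varphi)$ is compact, because $\cN(\cdot,\eps)$ is continuous on $J$ and the minimality condition $p\cN p=\cc p$ is closed. So $\theta(\eps)>0$. The function $\theta$ is definable, so $\theta(\eps)\ge\eps^K$ for small $\eps$ by O1. This proves (b) for pure states, and the general case follows by convexity.\qed

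\section{Products of operators close to a given one}\label{app:products}

The following is a standard invariant cone argument. It needs no assumption on the peripheral spectrum.

\begin{lemma}\label{lem:cone}
Let $A$ be an operator on a finite-dimensional complex normed space, with $\lambda=\spr A>0$, and let $\delta>0$. There are a neighbourhood $\mathcal U$ of $A$, a nonempty open cone $\mathcal C$ and a constant $C$ with the following properties.
\begin{enumerate}[label=\textup{\roman*.}]
\item For all $A_1,\dots,A_l\in\mathcal U$ and $w\in\mathcal C$,
\[
\|A_l\cdots A_1\|\le C\lambda^l\e^{\delta l},\qquad\|A_l\cdots A_1w\|\ge C^{-1}\lambda^l\e^{-\delta l}\|w\|.
\]
\item Let $B\in\mathcal U$ and $c>0$. If $\mathcal D$ is a bounded set such that $\|B^lw\|\ge c(\spr B)^l$ for all $w\in\mathcal D$ and all $l$, then $B^N\mathcal D\subset\mathcal C$ for some $N$.
\end{enumerate}
\end{lemma}

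\begin{proof}
Write $w=w_1+w_2$ along the spectral subspaces of $A$ for the eigenvalues of modulus $\lambda$ and of modulus less than $\lambda$. Let $\lambda_2$ be the spectral radius on the second subspace, or $0$ if that subspace is trivial. Choose $\theta>0$ such that $\lambda_2+2\theta<\lambda-2\theta$ and $[\lambda-2\theta,\lambda+2\theta]\subset[\lambda\e^{-\delta},\lambda\e^\delta]$. Rescaled Jordan bases give norms on the two subspaces for which
\[
(\lambda-\theta)|w_1|\le|Aw_1|\le(\lambda+\theta)|w_1|,\qquad|Aw_2|\le(\lambda_2+\theta)|w_2|.
\]
Put $|w|=\max(|w_1|,|w_2|)$, $\mathcal U=\{B:|B-A|<\theta\}$ and $\mathcal C=\{w:|w_2|<|w_1|\}$.

For $B\in\mathcal U$ and any $w$, we have $|Bw|\le(\lambda+2\theta)|w|$ and $|(Bw)_2|\le(\lambda_2+2\theta)|w|$. If $w\in\mathcal C$, then also $|(Bw)_1|\ge(\lambda-2\theta)|w|$, so $Bw\in\mathcal C$. This proves i, and shows that $\spr B\ge\lambda-2\theta$.

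If $B^Nw\notin\mathcal C$, then no earlier iterate lies in $\mathcal C$. Hence $|B^Nw|\le(\lambda_2+2\theta)^N|w|$. For large $N$ this is impossible for every $w\in\mathcal D$, which proves ii.
\end{proof}

\section{Proofs for Section~\ref{sec:prop}}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:floor}]
For $X\ge0$ with eigenvalues $x_1\le\dots\le x_d$, let $\mathcal V(X)=\sum_i\vartheta^{i-1}x_i$. Such weighted sums of ordered values are used for consensus dynamics in \cite{HT}. We claim that $\mathcal V(\L(s)^*X)\ge\mathcal V(X)$.

Let $(e_j)$ and $(e_i')$ be ordered orthonormal eigenbases of $X$ and $\L(s)^*X$. The ordered eigenvalues of $\L(s)^*X$ form the vector $Ax$, where $A_{ij}=\langle e'_i,\L(s)^*(|e_j\rangle\langle e_j|)e'_i\rangle$ is a stochastic matrix. The matrix $B$ defined in the same way from $\Phi(s)$ is doubly stochastic. As in \eqref{eq:compare}, $c_-B_{ij}\le A_{ij}\le c_+B_{ij}$, where $c_-$ and $c_+$ are the extreme eigenvalues of $m\xi(s)$.

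The vector $x$ is a nonnegative combination of the constant vector, which $A$ fixes, and of the indicator vectors $\chi_l$ of $\{l+1,\dots,d\}$. Since $\sum_{i\le l<j}B_{ij}=\sum_{j\le l<i}B_{ij}$,
\[
\sum_i\vartheta^{i-1}(A\chi_l-\chi_l)_i=\sum_{i\le l<j}\vartheta^{i-1}A_{ij}-\sum_{j\le l<i}\vartheta^{i-1}A_{ij}
\ge\vartheta^{l-1}(c_--\vartheta c_+)\sum_{i\le l<j}B_{ij}\ge0 .
\]
This proves the claim.

Now let $\Psi=\L(\frac TT)\cdots\L(\frac1T)$ and $X=|\psi\rangle\langle\psi|$, with $\psi$ a unit vector. Then
\[
\langle\psi,\Psi(\id)\psi\rangle=\tr\Psi^*X\ge\mathcal V(\Psi^*X)\ge\mathcal V(X)=\vartheta^{d-1}.
\]
The lemma follows from $\rho\ge(\min\spec\rho)\,\id$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
Steps 2 and 3 follow the usual exposed point method \cite[Section 4.5]{DZ}. In Step 4, convexification by rapid switching, familiar from control theory, replaces differentiability.

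The paths $\gamma_T$ lie in the compact set $\mathcal K\subset C[0,1]$ of $R$-Lipschitz functions vanishing at $0$. For $\alpha\in L^\infty[0,1]$ and $\gamma\in\mathcal K$, put
\[
\langle\alpha,\gamma\rangle=\int_0^1\alpha(s)\gamma'(s)\dd s,\qquad F(\alpha)=\int_0^1f(s,\alpha(s))\dd s .
\]
Both are $R$-Lipschitz in $\alpha$ for the $L^1$ norm. Approximation by step functions then shows that $\langle\alpha,\cdot\rangle$ is continuous on $\mathcal K$.

\emph{Step 1: generating functions.} Fix $\alpha\in\rr$, an interval $[a,b]$ and $\delta>0$. Shrink the neighbourhoods $V$ so that $f(\cdot,\alpha)$ oscillates by at most $\delta$ on each. Remove from $[a,b]$ open intervals of total length at most $\delta$ around the points of $\Sigma$. By compactness, the rest can be cut into finitely many intervals, each contained in some $V$. Sub- and superadditivity, together with \eqref{eq:local}, give $G_\alpha^\pm(a,b)=\int_a^bf(s,\alpha)\dd s+O(\delta)$. Hence $G^\pm_\alpha(a,b)=\int_a^bf(s,\alpha)\dd s$.

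Now let $\alpha$ be a step function. Rounding its jump points to multiples of $1/T$ changes $T\langle\alpha,\gamma_T\rangle$ by a bounded amount. We apply the above successively on each interval of constancy in \eqref{eq:mgf}, and obtain
\begin{equation}\label{eq:F}
\lim_{T\to\infty}\tfrac1T\log\ee\,\e^{T\langle\alpha,\gamma_T\rangle}=F(\alpha).
\end{equation}
By the Lipschitz bounds, \eqref{eq:F} extends to all $\alpha\in L^\infty$.

\emph{Step 2: upper bound.} Outside $\mathcal K$ we have $I_f=+\infty$, because $|f(s,\alpha)|\le R|\alpha|$. On $\mathcal K$,
\[
I_f(\gamma)=\sup_{\alpha\in L^\infty}\big(\langle\alpha,\gamma\rangle-F(\alpha)\big).
\]
The inequality $\ge$ is clear. For the other, enumerate the rationals starting from $0$. Let $\alpha_l(s)$ maximize $\alpha\gamma'(s)-f(s,\alpha)$ among the first $l$ of them, and use monotone convergence. So $I_f$ is lower semicontinuous with compact level sets. By Chebyshev's inequality and \eqref{eq:F},
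\[
\lim_{\delta\to0}\limsup_{T\to\infty}\tfrac1T\log\pp(\|\gamma_T-\gamma\|<\delta)\le F(\alpha)-\langle\alpha,\gamma\rangle
\]
for all $\alpha\in L^\infty$ and $\gamma\in\mathcal K$. As $\mathcal K$ is compact, the upper bound for closed sets follows.

\emph{Step 3: lower bound at exposed paths.} Call $\alpha\in L^\infty$ \emph{admissible} if $f(s,\cdot)$ is differentiable at $\alpha(s)$ for almost every $s$. In that case let $\gamma^\alpha(t)=\int_0^t\partial_\alpha f(s,\alpha(s))\dd s$. By convexity, $I_f(\gamma^\alpha)=\langle\alpha,\gamma^\alpha\rangle-F(\alpha)$.

Tilt $\pp$ by the normalized density proportional to $\e^{T\langle\alpha,\gamma_T\rangle}$. The tilted measures satisfy \eqref{eq:F} with $F(\alpha+\cdot)-F(\alpha)$ in place of $F$. As in Step 2, they satisfy the upper bound with rate function $I_f-\langle\alpha,\cdot\rangle+F(\alpha)$. If this function vanishes at $\gamma$, then $t\langle g,\gamma\rangle\le F(\alpha+tg)-F(\alpha)$ for all $g\in L^\infty$ and $t\in\rr$. Letting $t\to0^\pm$ gives $\langle g,\gamma\rangle=\langle g,\gamma^\alpha\rangle$ by dominated convergence, so $\gamma=\gamma^\alpha$. Thus $\gamma_T\to\gamma^\alpha$ in probability under the tilted measures. Undoing the tilt on small balls around $\gamma^\alpha$, we get for every open $O\ni\gamma^\alpha$
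\begin{equation}\label{eq:exposed}
\liminf_{T\to\infty}\tfrac1T\log\pp(\gamma_T\in O)\ge F(\alpha)-\langle\alpha,\gamma^\alpha\rangle=-I_f(\gamma^\alpha).
\end{equation}

\emph{Step 4: lower bound at all paths.} Let $\mathcal G$ be the closure in $C[0,1]\times\rr$ of the set of $(\gamma^\alpha,y)$ with $\alpha$ admissible and $y\ge I_f(\gamma^\alpha)$. By \eqref{eq:exposed}, it suffices to show that $(\gamma,I_f(\gamma))\in\mathcal G$ whenever $I_f(\gamma)<\infty$.

We first check that $\mathcal G$ is convex. Let $\alpha,\tilde\alpha$ be admissible and $t\in(0,1)$. Let $\alpha_l(s)$ equal $\alpha(s)$ if the fractional part of $ls$ is less than $t$, and $\tilde\alpha(s)$ otherwise. Then $\alpha_l$ is admissible. The indicator of the first case tends to $t$ in the weak-$*$ topology of $L^\infty$. Hence $\gamma^{\alpha_l}\to t\gamma^\alpha+(1-t)\gamma^{\tilde\alpha}$ uniformly, and $I_f(\gamma^{\alpha_l})\to tI_f(\gamma^\alpha)+(1-t)I_f(\gamma^{\tilde\alpha})$.

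Suppose that $I_f(\gamma)<\infty$ and $(\gamma,I_f(\gamma))\notin\mathcal G$. On $\mathcal K$, integration against a finite signed measure $\nu$ coincides with $\langle g,\cdot\rangle$, where $g(s)=\nu((s,1])$. So the Hahn--Banach theorem gives $g\in L^\infty$, $b\ge0$ and $\delta>0$ such that, for all admissible $\alpha$,
\[
\langle g,\gamma\rangle-bI_f(\gamma)\ge\delta+\langle g,\gamma^\alpha\rangle-bI_f(\gamma^\alpha).
\]
Since $I_f\ge0$, we may increase $b$ slightly at the cost of decreasing $\delta$, and then rescale so that $b=1$. The left side is now at most $F(g)$. Each $f(s,\cdot)$ is differentiable outside a countable set. By Fubini's theorem, $\alpha=g+t$ is therefore admissible for almost every constant $t$. For this $\alpha$ the right side equals $\delta+F(g+t)-t\gamma^\alpha(1)$, which is at least $\delta+F(g)-2R|t|$. For small $t$ this is a contradiction.

\emph{Step 5: the endpoint.} By the contraction principle, $\gamma_T(1)$ satisfies the LDP with the good rate function $x\mapsto\inf\{I_f(\gamma):\gamma(1)=x\}$. It is convex, because $I_f$ is. By Varadhan's lemma and \eqref{eq:F}, its Legendre transform is $\alpha\mapsto\int_0^1f(s,\alpha)\dd s$. Convex duality concludes the proof.
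\end{proof}

\begin{thebibliography}{GWSL26}\small

\bibitem[BB20]{BB} J.-F. Bougron and L. Bruneau, \emph{Linear response theory and entropic fluctuations in repeated interaction quantum systems}, J. Stat. Phys. 181 (2020).

\bibitem[BJP22]{BJP} J.-F. Bougron, A. Joye and C.-A. Pillet, \emph{Markovian repeated interaction quantum systems}, arXiv:2202.05321.

\bibitem[BLSS23]{BLSS} M. Bena\"im, C. Lobry, T. Sari and \'E. Strickler, \emph{A note on the top Lyapunov exponent of linear cooperative systems}, arXiv:2302.05874.

\bibitem[CGM21]{CGM} R. Carbone, F. Girotti and A. Melchor Hernandez, \emph{On a generalized central limit theorem and large deviations for homogeneous open quantum walks}, arXiv:2107.03935.

\bibitem[Dau25]{Dau} L. Daures, \emph{Large deviations for possibly reducible Markov chains on discrete state spaces}, arXiv:2507.11166.

\bibitem[DZ98]{DZ} A. Dembo and O. Zeitouni, \emph{Large deviations techniques and applications}, 2nd ed., Springer, 1998.

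\bibitem[EHK78]{EHK} D. E. Evans and R. H{\o}egh-Krohn, \emph{Spectral properties of positive maps on $C^*$-algebras}, J. London Math. Soc. (2) 17 (1978), 345--355.

\bibitem[GWSL26]{GWSL} J. Gu, H. Wang, S. Su and F. Liu, \emph{Large deviation functions of open quantum systems with strong symmetries}, arXiv:2605.06244.

\bibitem[HJPR18]{HJPR} E. P. Hanson, A. Joye, Y. Pautrat and R. Raqu\'epas, \emph{Landauer's principle for trajectories of repeated interaction systems}, Ann. Henri Poincar\'e 19 (2018); arXiv:1705.08281.

\bibitem[H\"or90]{Hor} L. H\"ormander, \emph{The analysis of linear partial differential operators I}, 2nd ed., Springer, 1990.

\bibitem[HP26]{HP} Y. Hafouta and L. Pathirana, \emph{Limit theorems for disordered quantum trajectories}, arXiv:2609.40096.

\bibitem[HT13]{HT} J. M. Hendrickx and J. N. Tsitsiklis, \emph{Convergence of type-symmetric and cut-balanced consensus seeking systems}, IEEE Trans. Automat. Control 58 (2013), 214--218.

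\bibitem[Mil95]{Mil} C. Miller, \emph{Infinite differentiability in polynomially bounded o-minimal structures}, Proc. Amer. Math. Soc. 123 (1995), 2551--2555.

\bibitem[MSS24]{MSS} P. Monmarch\'e, S. J. Schreiber and \'E. Strickler, \emph{Impacts of tempo and mode of environmental fluctuations on population growth: slow- and fast-limit approximations of Lyapunov exponents for periodic and random environments}, arXiv:2408.11179.

\bibitem[Pat26]{Pat} L. Pathirana, \emph{Central limit theorems for outcome records in disordered quantum trajectories}, arXiv:2603.28893.

\bibitem[Rah17]{Ra1} M. Rahaman, \emph{Multiplicative properties of quantum channels}, arXiv:1701.06205.

\bibitem[Rah18]{Ra2} M. Rahaman, \emph{A new bound on quantum Wielandt inequality}, arXiv:1807.06872.

\bibitem[RS24]{RS} R. Raqu\'epas and J. Schenker, \emph{Quenched large deviations of Birkhoff sums along random quantum measurements}, arXiv:2410.15465.

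\bibitem[RSW03]{RSW} J.-P. Rolin, P. Speissegger and A. J. Wilkie, \emph{Quasianalytic Denjoy--Carleman classes and o-minimality}, J. Amer. Math. Soc. 16 (2003), 751--777.

\bibitem[vdD98]{vdD} L. van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge University Press, 1998.

\end{thebibliography}
\end{document}
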